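\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\exc}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}

\title[A linear bound for the singular set]{A linear bound for the singular set of area-minimizing hypersurfaces}
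\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the $(n-7)$-dimensional measure of the singular set of an area-minimizing hypersurface linearly in the area of its boundary. Away from the boundary no hypothesis is needed. Up to the boundary, the bound holds for $C^1$ boundaries admitting a weak and possibly non-convex barrier. A localized bound holds for all rectifiable boundaries lying on a convex hypersurface.
\end{abstract}

\maketitle

An area-minimizing hypersurface in $\R^{n+1}$ is smooth in its interior, apart from a closed set of dimension at most $n-7$. By \cite{NV} this set has locally finite $\haus^{n-7}$ measure, with effective bounds, and by \cite{HS} it stays away from a multiplicity-one $C^{1,\alpha}$ boundary. One may therefore ask how large a singular set a given boundary can produce.

The closest earlier result is due to Edelen \cite{Ede}. If a finite-mass minimizer $T$ is bounded by a compact, multiplicity-one $C^{1,\alpha}$ manifold $S$ lying on the boundary of a convex set, he proved that
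\begin{equation}\label{eqn:edelen}
\haus^{n-7}(\sing T) \leq c(n,\alpha)\frac{\mass(T)}{r_{1,\alpha}(S)^7} \leq c'(n,\alpha) \frac{\haus^{n-1}(S)^{\frac{n}{n-1}}}{r_{1,\alpha}(S)^7}.
\end{equation}
Here $r_{1,\alpha}(S,y)$ is the largest scale at which $S$ is, around $y$, a graph of $C^{1,\alpha}$ norm at most one, and $r_{1,\alpha}(S)$ is its infimum over $y \in S$. For minimizing harmonic maps, the corresponding estimates of \cite{AL} and \cite{MMS} are \emph{linear} in an integral over the boundary.

We prove linear estimates for hypersurfaces. We replace the right side of \eqref{eqn:edelen} by the smaller quantity $\haus^{n-1}(S)/r^6$, whose growth is optimal. We also relax the assumptions of convexity, of $C^{1,\alpha}$ regularity, and of multiplicity one.

\vspace{5mm}

Throughout, $n \geq 7$. We denote by $\cI_n(U)$ the locally integral $n$-currents in an open set $U \subset \R^{n+1}$, by $\|T\|$ the mass measure of $T$, and by $\mass(T)$ its total mass. A current is area-minimizing if adding a compactly supported integral cycle cannot lower its mass. The set $\reg T$ consists of the points of $\spt T \setminus \spt \del T$ near which $\spt T$ is a smooth embedded hypersurface, and $A_T$ is the second fundamental form there. The remaining points of $\spt T \setminus \spt \del T$ form $\sing T$. We write $B_\rho(X)$ for the open $\rho$-neighborhood of a set $X$, and $|X|$ for its Lebesgue measure. Our minimizers have compact support; by monotonicity, this is automatic when the mass is finite and the boundary is compact.

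The first estimate assumes nothing about the boundary.

\begin{theorem}\label{thm:interior}
Let $T \in \cI_n(\R^{n+1})$ be compactly supported and area-minimizing, and let $S = \spt \del T$. Then for every $\rho > 0$,
\begin{equation}\label{eqn:interior}
\haus^{n-7}(\sing T \setminus B_\rho(S)) \leq c(n) \frac{\mass(\del T)}{\rho^6}.
\end{equation}
Moreover, for $0 < t \leq \rho$,
\[
\|T\|\big(\{ |A_T| > 1/t \} \setminus B_\rho(S)\big) \leq c(n)\, t^7\, \frac{\mass(\del T)}{\rho^6}.
\]
\end{theorem}

To reach the boundary we need two definitions. Suppose $\del T$ is a closed, oriented, embedded $C^1$ manifold $S$, taken with a positive integer multiplicity on each component. We call $S$ \emph{$(\delta, r)$-graphical} if in each ball $B_r(y)$, $y \in S$, it coincides with the graph of a $\delta$-Lipschitz map $L \to L^\perp$, for some $(n-1)$-plane $L$. We always take $\delta \leq 1/2$, so that $S \cap B_r(y)$ is connected. A closed set $\Omega \supset \spt T$ is a \emph{$(\kappa, r)$-barrier} if:
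\begin{enumerate}
\item[(a)] for all $x \notin \Omega$ and $\rho \leq r$, the component of $B_\rho(x) \setminus \Omega$ containing $x$ has volume at least $\kappa \rho^{n+1}$;
\item[(b)] for all $y \in S$, every closed curve in $(\Omega \setminus S) \cap B_r(y)$ has linking number zero with $\del T$.
\end{enumerate}
No regularity or curvature condition is imposed on $\del \Omega$. We can now state the main result.

\begin{theorem}\label{thm:main}
Given $\kappa > 0$, there are positive constants $\delta(n,\kappa)$ and $c(n,\kappa)$ with this property. Let $T \in \cI_n(\R^{n+1})$ be compactly supported and area-minimizing. Assume that $\del T$ is a $(\delta, r)$-graphical $C^1$ manifold $S$, with arbitrary multiplicities, and that $T$ has a $(\kappa, r)$-barrier. Then $\sing T \cap B_{\delta r}(S) = \emptyset$, and
\begin{equation}\label{eqn:main}
\haus^{n-7}(\sing T) \leq c(n,\kappa) \frac{\mass(\del T)}{r^6}.
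\end{equation}
\end{theorem}

A bounded domain $U$ is \emph{strictly outward-minimizing} if $\Per(F) > \Per(U)$ for every bounded $F \supset U$ with $|F \setminus U| > 0$. Smooth, strictly star-shaped domains of positive mean curvature are examples, and they need not be convex.

\begin{corollary}\label{cor:barriers}
The barrier assumption of Theorem \ref{thm:main} holds in each of the following cases.
\begin{enumerate}
\item $S$ lies on the boundary of a convex set. Here $\kappa = \kappa(n)$, and $r$ is arbitrary.
\item $S \subset \del U$ for a strictly outward-minimizing $C^1$ domain $U$, and $\del T$ is null-homologous in $\del U$ (as is automatic if $H_{n-1}(\del U;\Z) = 0$). Again $\kappa = \kappa(n)$, and $r$ is arbitrary.
\item $S \subset \del U$ and $\spt T \subset \overline U$, where in each ball $B_R(y)$, $y \in \del U$, the open set $U$ is the region below some $\lambda$-Lipschitz graph. Here $\kappa = \kappa(n,\lambda)$, and $r \leq R/(3+\lambda)$.
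\end{enumerate}
\end{corollary}

In case (2) the hypothesis concerns $\del T$ alone, and the constants do not depend on $U$. For minimizers, case (3) extends a remark in \cite{Ede} about $C^{1,\alpha}$ domains.

\begin{remark}\label{rem:compare}
Theorem \ref{thm:main} implies \eqref{eqn:edelen}. A $C^{1,\alpha}$ manifold is $(\delta, r)$-graphical for $r = r_{1,\alpha}(S)/c(n,\alpha,\delta)$. Suppose $y \in S$, $R \leq r$, and $P$ is any current with $\del P = m[S]$ in $B_R(y)$. Testing $\del P$ against a cutoff function times the volume form of $L$ gives
\begin{equation}\label{eqn:test}
|m| R^n \leq c(n) \|P\|(B_R(y)).
\end{equation}
Taking $P = T$ and covering $S$, we get $\mass(\del T)/r^6 \leq c(n) \mass(T)/r^7$. There is no reverse inequality, as one sees from a large sphere with a bump of unit size.
\end{remark}

In the convex case we can localize the estimate, and allow any integral cycle as boundary. Say that $\del T$ is \emph{$\delta$-flat in $B_\rho(y)$} if, for some affine $(n-1)$-plane $L$,
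\[
\|\del T\|\big(\{ z \in B_\rho(y) : \dist(z, L) > \delta \rho \}\big) \leq \delta \rho^{n-1}.
\]
Let $r_\delta(y)$ be the infimum of the radii $\rho$ for which this fails. Failure is an open condition on $(y,\rho)$, so $r_\delta$ is upper-semi-continuous.

\begin{theorem}\label{thm:convex}
Let $T \in \cI_n(\R^{n+1})$ be compactly supported and area-minimizing, with $\spt \del T$ contained in the boundary of a convex set. Then, for a dimensional constant $\delta > 0$,
\begin{equation}\label{eqn:convex}
\haus^{n-7}(\sing T) \leq c(n) \int r_\delta(y)^{-6} \, d\|\del T\|(y).
\end{equation}
Consequently, if $L_y$ is the affine approximate tangent plane of $\del T$ at $y$, then for every $q > 0$,
\begin{equation}\label{eqn:tp}
\haus^{n-7}(\sing T) \leq c(n,q) \iint \frac{\dist(z, L_y)^q}{|z-y|^{q+n+5}} \, d\|\del T\|(z) \, d\|\del T\|(y).
\end{equation}
Under the hypotheses of \eqref{eqn:edelen},
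\begin{equation}\label{eqn:local}
\haus^{n-7}(\sing T) \leq c(n,\alpha) \int_S r_{1,\alpha}(S,y)^{-6} \, d\haus^{n-1}(y).
\end{equation}
\end{theorem}

For instance, adding to $S$ an isolated round sphere of radius $\eps \to 0$ keeps the right side of \eqref{eqn:local} bounded, while that of \eqref{eqn:edelen} grows like $\eps^{-7}$. The right side of \eqref{eqn:convex} can be finite even when $\sing T$ runs into the boundary; see Example \ref{ex:sharp}.

As in \cite{Ede}, we split $T$ locally into minimizing boundaries and apply \cite{NV} to each one. In \cite{Ede} these sheets are counted by their mass. We count only the sheets which are not flat, and we count them by their excess. The main new point is that the total excess of $T$ at scale $\rho$ is at most $\rho\, \mass(\del T)$. This comes from comparing $T$ with its own mollification, which is legitimate because of Federer's theorem \cite{Fed74} that codimension-one minimizers also minimize among real currents.

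Near the boundary we use the blow-up and blow-down scheme of \cite{Ede}. In Theorem \ref{thm:main}, the mass and multiplicity bounds which convexity supplied there come instead from a linking argument. In Theorem \ref{thm:convex} we charge each singularity to a portion of the boundary at a comparable scale, in the spirit of \cite{AL}.

\begin{remark}
We do not settle the question, raised in \cite{Ede}, of whether such bounds hold for every $C^{1,\alpha}$ boundary. Theorem \ref{thm:interior} reduces it to a thin layer around $S$. The role of the barrier in our proof is to exclude blow-ups such as half of Enneper's surface \cite{Whi96} times $\R^{n-2}$, in which one connected hypersurface returns arbitrarily close to itself, relative to the scale.
\end{remark}

\begin{example}\label{ex:sharp}
Linear growth cannot be improved. Let $C = \{ (a,b,w) \in \R^4 \times \R^4 \times \R^{n-7} : |a| = |b| \}$, which is minimizing by \cite{BDG}. Let $Z$ be the solid cylinder of radius one about the $a_1$-axis. Then $T_0 = [C] \llcorner Z$ is supported in $B_2$. Let $T_N$ be the sum of the translates of $T_0$ by $kDe_1$, $k = 1, \ldots, N$. Its boundary lies on $\del Z$.

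If $D = D(n)$ is large, then $T_N$ is minimizing for every $N$. To see this, let $T'$ be a minimizer with the same boundary. Its first variation is bounded by $\|\del T'\|$, so the monotonicity formula with boundary term (compare \cite{EWW}) gives
\[
1 \leq c(n) \int |y-x|^{1-n} \, d\|\del T'\|(y) \quad \text{for } x \in \spt T' \setminus \spt \del T'.
\]
On the hyperplanes $\{a_1 = (k+\frac12)D\}$ the right side is at most $c(n) D^{1-n} < 1$. So $T'$ misses these hyperplanes, and splits into $N$ currents, each of mass at least $\mass(T_0)$.

On $\spt \del T_0$, the radius $r_\delta$ is at least a fixed multiple of the distance to the spine $\{a = b = 0\}$. The $t$-neighborhood of the spine has $\|\del T_0\|$-measure at most $ct^7$. Hence for $T_N$ both sides of \eqref{eqn:convex} are comparable to $N$, as are both sides of \eqref{eqn:interior} with $\rho = 1/2$. When $n = 7$ the boundary is smooth, uniformly in $N$, and the same is true of \eqref{eqn:main} and \eqref{eqn:local}.
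\end{example}

\subsection{Proof of Theorem \ref{thm:interior}}

For $g \in BV_{loc}$, let $[g]$ be the $(n+1)$-current with density $g$. We identify $n$-currents of locally finite mass with vector measures, $T = \nu_T \|T\|$, choosing the sign so that $\del [g] = Dg$. The \emph{excess} of $T$ in a ball $B$ is
\[
\exc(T, B) = \|T\|(B) - \Big| \int_B \nu_T \, d\|T\| \Big| = \min_{|e| = 1} \int_B (1 - \nu_T \cdot e) \, d\|T\|.
\]
We call $P$ a \emph{piece} of $T$ if $\|T\| = \|P\| + \|T - P\|$. By the triangle inequality, an integral piece of a minimizer is minimizing. We will use the following known results.

\vspace{2mm}

\noindent (A) \emph{Sheets} \cite[\S 27, \S 37]{Sim}. If $T$ is an integral cycle in a convex open set $U$, then $T = \del[u]$ for some $u \in BV_{loc}(U;\Z)$. The \emph{sheets} $\del[E_j]$, where $E_j = \{ u \geq j \}$, satisfy $T = \sum_j \del[E_j]$ and $\|T\| = \sum_j \|\del[E_j]\|$. If $T$ is minimizing, then $\sing T = \bigcup_j \sing \del[E_j]$, and each sheet has mass at most $c(n)\rho^n$ in any ball $B_\rho(x) \subset U$.

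\vspace{2mm}

\noindent (B) \emph{Compactness and $\eps$-regularity} \cite[\S 24, \S 27, \S 34]{Sim}. A sequence of minimizers $T_i$ with locally bounded mass and boundary mass subconverges to a minimizer $T$, and $\|T_i\| \to \|T\|$. Minimizing boundaries $\del[E_i]$ subconverge to a minimizing boundary, smoothly near its regular points.

This has two standard consequences. First, by (A), if $x_i \in \sing T_i$ converge to $x$ and stay a fixed distance from $\spt \del T_i$, then $x \in \sing T$. Second, there is an $\eps_0(n) > 0$ such that a minimizing boundary in $B_2$ with excess at most $\eps_0$ is regular in $B_1$, with $|A| \leq 1/4$ there. Indeed, a boundary with zero excess is empty or a hyperplane.

\vspace{2mm}

\noindent (C) \emph{The Naber--Valtorta estimates} \cite[Theorems 1.6, 1.8]{NV}. If $P = \del[E]$ is minimizing in $B_2$, then
\[
\haus^{n-7}(\sing P \cap B_1) \leq c(n), \qquad \|P\|(\{ |A_P| > 1/t \} \cap B_1) \leq c(n) t^7 \quad \forall t > 0.
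\]
The mass bound required in \cite{NV} is provided by (A).

\vspace{2mm}

Our first lemma is a form of the coarea argument behind \cite{Fed74} and \cite{Whi83}. We need it twice, so we include a proof.

\begin{lemma}\label{lem:round}
Let $R \in \cI_n(\R^{n+1})$ and $g \in BV_{loc}(\R^{n+1};\R)$, and put $g_t = \lfloor g + t \rfloor$. Then $g_t \in BV_{loc}$ for a.e. $t \in (0,1)$, and
\[
\|R + \del[g]\| = \int_0^1 \|R + \del[g_t]\| \, dt.
\]
\end{lemma}

\begin{proof}
We have $\{ g_t \geq k \} = \{ g \geq k - t \}$ for $k \in \Z$. The coarea formula therefore gives $\int_0^1 |Dg_t| \, dt = |Dg|$ as measures. Write $R = \theta \nu \haus^n \llcorner N$, with $N$ countably rectifiable and $\theta$ integer-valued. We have just proved the required identity on the complement of $N$.

On $N$ we have $Dg \llcorner N = (g^+ - g^-) \nu \haus^n \llcorner N$, where $g^\pm$ are the one-sided traces \cite[Theorem 3.77]{AFP}, and likewise for $g_t$. For almost every $(x,t) \in N \times (0,1)$, neither of the numbers $g^\pm(x) + t$ is an integer, and then $g_t^\pm(x) = \lfloor g^\pm(x) + t \rfloor$. For fixed $x$, the function
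\[
t \mapsto \theta + \lfloor g^+ + t \rfloor - \lfloor g^- + t \rfloor
\]
has mean $\theta + g^+ - g^-$ on $(0,1)$. Its values lie among two consecutive integers, so it does not change sign. Its absolute value thus has mean $|\theta + g^+ - g^-|$. Now integrate over $N$.
\end{proof}

\begin{lemma}\label{lem:excess}
If $T \in \cI_n(\R^{n+1})$ is compactly supported and area-minimizing, then for every $\rho > 0$,
\[
\frac{1}{|B_\rho|} \int_{\R^{n+1}} \exc(T, B_\rho(x)) \, dx \leq \rho \, \mass(\del T).
\]
\end{lemma}

\begin{proof}
Let $T_\rho$ be the average of the translates of $T$ by vectors $h \in B_\rho$. As a vector measure, $T_\rho$ has Lebesgue density $|B_\rho|^{-1} \int_{B_\rho(x)} \nu_T \, d\|T\|$. By Fubini, the left side of our inequality equals $\mass(T) - \mass(T_\rho)$.

Let $F_h(t,x) = x + th$. By the homotopy formula, the translate of $T$ by $h$ equals
\[
T + \del (F_h)_\sharp([0,1] \times T) + (F_h)_\sharp([0,1] \times \del T),
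\]
and the last term has mass at most $|h| \mass(\del T)$. Averaging over $h$ yields
\[
T_\rho = T + \del G + Q, \qquad \mass(Q) \leq \rho \, \mass(\del T).
\]
Here $G$ is a compactly supported $(n+1)$-current, and $G$ and $\del G$ have finite mass. So $G = [g]$ for a compactly supported $g \in BV$. For a.e. $t \in (0,1)$, the current $\del[g_t]$ is a compactly supported integral cycle. Minimality and Lemma \ref{lem:round} give
\[
\mass(T) \leq \int_0^1 \mass(T + \del[g_t]) \, dt = \mass(T_\rho - Q) \leq \mass(T_\rho) + \rho\, \mass(\del T). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
By scaling we may take $\rho = 4$. Let $\mu$ be either of the measures
\[
\haus^{n-7} \llcorner (\sing T \setminus B_4(S)), \qquad t^{-7} \|T\| \llcorner (\{ |A_T| > 1/t \} \setminus B_4(S)),
\]
where $t \leq 4$. We claim that
\begin{equation}\label{eqn:mu}
\mu(B_1(x)) \leq c(n) \exc(T, B_2(x)) \quad \text{for all } x \in \R^{n+1}.
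\end{equation}

If $B_2(x)$ meets $S$, the left side is zero. Otherwise, split $T$ into sheets in $B_2(x)$. Since their masses add, the triangle inequality gives
\[
\sum_j \exc(\del[E_j], B_2(x)) \leq \exc(T, B_2(x)).
\]
So at most $\exc(T, B_2(x))/\eps_0$ sheets have excess greater than $\eps_0$. By (C), each of these contributes at most $c(n)$ to $\mu(B_1(x))$. By (B), the other sheets contribute nothing. This proves \eqref{eqn:mu}.

Integrating \eqref{eqn:mu} in $x$ and applying Lemma \ref{lem:excess}, we obtain $\mu(\R^{n+1}) \leq c(n) \mass(\del T)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use the boundary regularity theorem of \cite{HS} in the following form.

\vspace{2mm}

\noindent (D) Let $L$ be an $(n-1)$-dimensional subspace, and $C$ a minimizing cone with $\del C = [L]$. Then $C = k[H] + (k-1)[H']$ for an integer $k \geq 1$, where $H$, $H'$ are the two halves into which $L$ divides some oriented hyperplane.

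\vspace{2mm}

The next lemma combines the decomposition of \cite{Whi83} with the blow-down argument of \cite{Ede}. A related Bernstein theorem is proved in \cite{EW}.

\begin{lemma}\label{lem:bernstein}
Let $P \in \cI_n(\R^{n+1})$ be area-minimizing, with $\del P = m[L]$, $m \neq 0$, and $\sup_R R^{-n}\|P\|(B_R) < \infty$. Assume that no tangent cone of $P$ at infinity has a piece $2[H]$, with $H$ an oriented half-hyperplane. Then $P$ is a sum, without cancellation, of $|m|$ half-hyperplanes with edge $L$. In particular $\sing P = \emptyset$.
\end{lemma}

\begin{proof}
We may assume $m > 0$. Choose a half-hyperplane $H_0$ with $\del[H_0] = [L]$, and write $P = m[H_0] + \del[u]$ with $u$ integer-valued. Set
\[
P_l = [H_0] + \del\big[ \lfloor (u + l)/m \rfloor \big], \qquad l = 0, \ldots, m-1.
\]
Then $P = \sum_l P_l$. Lemma \ref{lem:round}, with $R = [H_0]$ and $g = u/m$, says that $\|P\| = \sum_l \|P_l\|$. So each $P_l$ is minimizing, with boundary $[L]$.

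Radial vector fields are tangent to $L$. Hence $R^{-n}\|P_l\|(B_R)$ is non-decreasing, and is constant only if $P_l$ is a cone. Blow down all the $P_l$ along one sequence, to obtain minimizing cones $C_l$ with boundary $[L]$. Since the mass measures converge, each $C_l$ is a piece of a tangent cone of $P$ at infinity. By (D) and our assumption, $C_l$ is a multiplicity-one half-hyperplane.

Thus $P_l$ has density $1/2$ at infinity. By (D), its density at $0$ is at least $1/2$. So $P_l$ is a cone, and $P_l = C_l$.
\end{proof}

Let $P$ be an integral current with no boundary in an open set $V$. We say $P$ has \emph{$\kappa$-gaps in $V$} if the following holds whenever $B_\rho(x) \subset\subset V$ and $P = \del[u]$ in $B_\rho(x)$, with $u$ integer-valued: if $j \in \Z$, and both $\{u < j\}$ and $\{ u > j \}$ meet $B_{\rho/2}(x)$ in positive measure, then
\begin{equation}\label{eqn:gap}
|\{ u = j \} \cap B_\rho(x)| \geq \kappa (\rho/2)^{n+1}.
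\end{equation}

This property is scale-invariant. It passes to limits of currents with locally bounded mass, since after subtracting integers the functions $u$ subconverge in $L^1(B_\rho(x))$. A minimizer with $\kappa$-gaps has multiplicity one at its regular points in $V$, since near a point of higher multiplicity $u$ would skip a value.

\begin{lemma}\label{lem:gaps}
Let $T$ be a compactly supported minimizer with a $(\kappa,r)$-barrier $\Omega$, whose boundary is a $(1/2, r)$-graphical $C^1$ manifold $S$, with multiplicities. Let $y \in S$ and $B = B_r(y)$. Let $M$ be a connected component of $\reg T \cap B$, oriented by $T$. Then:
\begin{enumerate}
\item $[M]$ is a piece of $T$ in $B$, and $\del[M] = m[S]$ in $B$ for some $m \in \Z$;
\item $[M]$ has $\kappa$-gaps in $B \setminus S$;
\item $\haus^n(M \cap B_R(y)) \leq c(n,\kappa) R^n$ for $R \leq r/4$, and $|m| \leq c(n,\kappa)$.
\end{enumerate}
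Furthermore, $m \neq 0$ for at least one component, and each point of $\sing T \cap B$ belongs to $\sing [M]$ for at least one component.
\end{lemma}

\begin{proof}
The set $S \cup \sing T$ is $\haus^n$-null. So the constancy theorem gives $T \llcorner B = \sum_M \theta_M [M]$, with positive integers $\theta_M$ and with convergence in mass. The locally integral flat chain $\del[M]$ is supported in $S \cup \sing T$. It vanishes off $S$, because $\haus^{n-1}(\sing T) = 0$ \cite[4.1.20]{Fed69}. It is therefore an integer multiple of $[S]$ in $B$ \cite[4.1.31]{Fed69}. This proves (1). We have $\del T = m_0[S]$ in $B$ with $m_0 \neq 0$, so some component has $m \neq 0$.

Each $[M]$ is a minimizing cycle in $B \setminus S$. By monotonicity, only finitely many components meet a small ball about a given $x \in \sing T \cap B$. Suppose $x$ were singular for none of them. Then near $x$, $\spt T$ would be a union of at least two smooth minimal hypersurfaces through $x$, which meet only within $\sing T$. By the maximum principle, two distinct minimal hypersurfaces through $x$ must cross, so they meet in a set of positive $\haus^{n-1}$ measure. This is impossible, and the last assertion follows.

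We turn to (2). Take $B_\rho(x)$, $u$, $j$ as in the definition, with $P = [M]$. A generic segment in $B_{\rho/2}(x)$ from $\{u < j\}$ to $\{u > j\}$ misses $\sing T$ and is transverse to $\reg T$. Along it, $u$ changes by $\pm 1$ at each of the finitely many points of $M$, and is otherwise constant. So there are consecutive crossing points $p, q \in M$ such that $u$ passes from $j-1$ to $j$ at $p$, and from $j$ to $j+1$ at $q$. Let $\gamma \subset B \setminus S$ be the closed curve formed by the segment $[p,q]$ and a path in $M$ from $q$ to $p$.

The crossings at $p$ and $q$ have the same sign. Push the path slightly off $M$, to the side which the segment enters at both points. The resulting closed curve $\gamma'$ crosses $M$ exactly once, at $q$, so its intersection number with $[M]$ is $\gamma' \cdot [M] = \pm 1$. The current $mT - m_0[M]$ is a cycle in $B$, and hence a boundary. Therefore
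\[
m \, (\gamma' \cdot T) = m_0 \, (\gamma' \cdot [M]) \neq 0.
\]
Now $\gamma' \cdot T$ is the linking number of $\gamma$ with $\del T$. By (b), $\gamma$ contains a point $z \notin \Omega$. Since $M \subset \Omega$, this point lies on the open segment $(p,q)$, where $u = j$. The component of $B_{\rho/2}(z) \setminus \Omega$ containing $z$ lies in $B_\rho(x)$ and misses $\spt T$, so $u = j$ on all of it. Then (a) gives \eqref{eqn:gap}.

It remains to prove (3). Let $B_\rho(x) \subset\subset B \setminus S$. If the sheets of $[M]$ with indices $j_1 < j_2$ both meet $B_{\rho/2}(x)$, then \eqref{eqn:gap} holds for $j_1 \leq j < j_2$. Hence at most $c(n,\kappa)$ sheets meet $B_{\rho/2}(x)$, and by (A),
\[
\haus^n(M \cap B_{\rho/2}(x)) \leq c(n,\kappa) \rho^n.
\]
For $\rho = 2^{-k}R$, $k \geq 1$, the set $\{ z \in B_R(y) : \rho < \dist(z, S) \leq 2\rho \}$ is covered by $c(n) 2^{k(n-1)}$ balls of radius $\rho/2$ centered in it, because $S \cap B$ is a Lipschitz graph. It follows that
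\[
\haus^n(M \cap B_R(y)) \leq c(n,\kappa) \sum_{k \geq 1} 2^{k(n-1)} (2^{-k}R)^n \leq c(n,\kappa) R^n.
\]
The bound on $m$ now comes from \eqref{eqn:test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to find $\delta$ for which $\sing T \cap B_{\delta r}(S) = \emptyset$, since \eqref{eqn:main} is then Theorem \ref{thm:interior} with $\rho = \delta r$.

Suppose there is no such $\delta$. Then there are minimizers $T_i$, with $(\kappa, r_i)$-barriers and $(1/i, r_i)$-graphical boundaries $S_i$, and points $x_i \in \sing T_i$ with $0 < \dist(x_i, S_i) < r_i/i$. Normalize so that $0 \in S_i$, so that $|x_i| = \dist(x_i, S_i) = 1$, and so that $S_i \cap B_{r_i}$ is a graph over a fixed subspace $L$. Then $r_i \to \infty$. Along a subsequence, $[S_i] \to [L]$ for a suitable orientation of $L$, and $x_i \to x$.

Use Lemma \ref{lem:gaps} to choose components $M_i$, $M_i'$ of $\reg T_i \cap B_{r_i}$, with boundary multiplicities $m_i$, $m_i'$, such that $x_i \in \sing[M_i]$ and $m_i' \neq 0$. By Lemma \ref{lem:gaps}(3) and (B), we can assume that $m_i = m$ and $m_i' = m'$ are constant, and that
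\[
[M_i] \to P, \qquad [M_i'] \to P'.
\]
The limits are minimizing in $\R^{n+1}$, with Euclidean area growth and with boundaries $m[L]$ and $m'[L]$. Also $x \in \sing P$.

The currents $P$, $P'$ and their tangent cones at infinity all have $\kappa$-gaps in $\R^{n+1} \setminus L$. So these cones have multiplicity one almost everywhere, and have no piece $2[H]$. If $m \neq 0$, then Lemma \ref{lem:bernstein} contradicts $x \in \sing P$.

Suppose $m = 0$. Then $M_i \neq M_i'$, so $[M_i] + [M_i']$ is a piece of $T_i$. By (B), $P + P'$ is minimizing, and $\|P + P'\| = \|P\| + \|P'\|$. Let $\del[E]$ be a sheet of $P$ in $\R^{n+1}$ which is singular at $x$. By Lemma \ref{lem:bernstein}, $P'$ has a piece $[H]$ which is a half-hyperplane with edge $L$. Thus $\del[E] + [H]$ is a minimizer with boundary $\pm[L]$, and the masses of its two terms add.

By (D), each tangent cone at infinity of this minimizer is supported in a hyperplane. The same is then true for $\del[E]$, whose tangent cones at infinity are boundaries of sets, and so have multiplicity one. By monotonicity $\del[E]$ is a hyperplane. This contradicts the choice of $E$.
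\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:barriers}]
(1) Let $\Omega$ be the closure of the convex set. If this lies in a hyperplane, take instead a closed half-space bounded by that hyperplane. The convex hull property gives $\spt T \subset \Omega$. For $x \notin \Omega$, a half-ball of $B_\rho(x)$ containing $x$ misses $\Omega$, which gives (a). A closed curve in $\Omega \setminus S$ contracts linearly to an interior point of $\Omega$ without meeting $S$, which gives (b).

(2) Take $\Omega = \overline U$, and let $D$ be an integral current in $\del U$ with $\del D = \del T$. A closed curve in $\Omega \setminus S$ can be pushed into $U$ without meeting $S$. It then misses $D$, so (b) holds.

Next write $T = D + \del[u]$, with $u \in BV(\R^{n+1};\Z)$ compactly supported. Let $u^+$ be the outer trace of $u$ on $\del U$. By minimality and the coarea formula,
\begin{align*}
0 &\geq \mass(T) - \mass(D + \del[u 1_U]) \\
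&\geq |Du|(\R^{n+1} \setminus \Omega) - \int_{\del U} |u^+| \, d\haus^n = \sum_F \big( \Per(U \cup F) - \Per(U) \big),
\end{align*}
where $F$ runs over the sets $\{u \geq j\} \setminus U$ and $\{u \leq -j\} \setminus U$, $j \geq 1$. Each $F$ must be null. So $u = 0$ outside $U$, and $\spt T \subset \Omega$.

Property (a) is the usual density estimate. Let $G$ be the component in question, and put $G_t = G \cap B_t(x)$ and $v(t) = |G_t| > 0$. For a.e. $t < \rho$, the inequality $\Per(U \cup G_t) \geq \Per(U)$ says that the part of the reduced boundary of $G_t$ lying in $\del U$ has area at most $v'(t)$. The isoperimetric inequality then gives $v^{n/(n+1)} \leq c(n) \Per(G_t) \leq 2c(n) v'$. Integrating, $v(\rho) \geq \kappa(n)\rho^{n+1}$.

(3) Take $\Omega = \overline U$. In (a) we may assume $B_\rho(x)$ meets $\del U$. It then lies in one of the given balls, and the upward cone of slope $\lambda$ with vertex $x$ misses $\Omega$ inside $B_\rho(x)$. For (b), slide the curve downward through a distance $(2+\lambda) r$. It enters $U$ at once and stays in $U \cap B_R(y)$. It ends in a ball contained in $U$, where it contracts.
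\end{proof}

\subsection{Proof of Theorem \ref{thm:convex}}

Let $K$ be the convex hull of $\spt \del T$. Then $\spt \del T \subset \del K$ and $\spt T \subset K$.

A nonzero minimizing cone $\del[E]$ supported in a half-space is a hyperplane \cite[\S 36]{Sim}. Applied to the tangent cones of the sheets of $T$, this shows that $\sing T \subset \inte K$. In particular, we may assume $K$ has interior. Applied to tangent cones at infinity, together with monotonicity, it gives:

\vspace{2mm}

\noindent (E) A minimizing cycle in $\R^{n+1}$ which is supported in a half-space has no singular points.

\vspace{2mm}

We first split $T$ globally, in a way which also splits the mass of its boundary.

\begin{lemma}\label{lem:split}
There are minimizing currents $T_j \in \cI_n(\R^{n+1})$, $j \in \Z$, supported in $K$, whose restrictions to $\inte K$ are the sheets of $T$, and which satisfy $\|\del T\| = \sum_j \|\del T_j\|$. Moreover,
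\begin{equation}\label{eqn:half}
2\|T_j\|(W) \leq \haus^n(\del W) \quad \text{for all bounded, convex, open } W.
\end{equation}
\end{lemma}

\begin{proof}
Project $T$ radially onto $\del K$ from a point of $\inte K \setminus \spt T$. This gives an integral current $D = h \, \del[K]$, with $h$ integer-valued and $\del D = \del T$. Write $T = D - \del[u]$, where $u \in BV(\R^{n+1};\Z)$ vanishes off $K$. Let $u_0$ be the inner trace of $u$ on $\del K$. Define
\[
E_j = K \cap \{ u \geq j \}, \qquad D_j = \del[K] \llcorner \{ h \geq j \}, \qquad T_j = D_j - \del[E_j].
\]
Then
\[
T_j = -\del[E_j] \llcorner \inte K + \big( 1_{\{h \geq j\}} - 1_{\{u_0 \geq j\}} \big) \del[K].
\]
Summing over $j$ causes no cancellation in either term. So $T = \sum_j T_j$ and $\|T\| = \sum_j \|T_j\|$.

Next, $\del T_j = \del D_j$. When $K$ is a ball, $\|\del D\| = \sum_j \|\del D_j\|$ is the coarea formula on the sphere. The general case follows by a radial bi-Lipschitz map, since such maps preserve the absence of cancellation in a sum of rectifiable currents. Thus the $T_j$ are integral pieces of $T$, and their boundary masses add.

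To prove \eqref{eqn:half}, we approximate $W$ from inside by generic dilates. We may then assume that $\del W$ is null for $\|\del[K]\|$ and $\|\del[E_j]\|$, and that the slicing formula holds for $E_j \cap W$ and $(K \setminus E_j) \cap W$. Comparing $T_j$ with $T_j + \del[E_j \cap W]$, and with $T_j - \del[(K \setminus E_j) \cap W]$, gives
\begin{align*}
\|T_j\|(W) &\leq \haus^n(\del K \cap \{h \geq j\} \cap W) + \haus^n(E_j \cap \del W), \\
\|T_j\|(W) &\leq \haus^n(\del K \cap \{h < j\} \cap W) + \haus^n((K \setminus E_j) \cap \del W).
\end{align*}
The right sides add up to $\Per(K \cap W)$. This is at most $\haus^n(\del W)$, because $K \cap W$ is a convex subset of $W$.
\end{proof}

The next lemma says that each singular point forces a definite amount of non-flat boundary at its own scale.

\begin{lemma}\label{lem:charge}
There is a $\Lambda(n) \geq 1$ with this property. If $x \in \sing T_j \cap \inte K$ and $d = \dist(x, \del K)$, then for every affine $(n-1)$-plane $L$,
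\[
\|\del T_j\|\big(\{ z \in B_{\Lambda d}(x) : \dist(z, L) > d/\Lambda \}\big) > d^{n-1}/\Lambda.
\]
\end{lemma}

\begin{proof}
Suppose this fails for each $\Lambda = i \in \mathbb{N}$, and normalize so that $x = 0$ and $d = 1$. After a rotation, we obtain minimizers $P_i$ supported in $\{ z_1 \leq 1\}$ and satisfying \eqref{eqn:half}, and planes $L_i$, such that $\del P_i \llcorner B_1 = 0$, $0 \in \sing P_i$, and
\begin{equation}\label{eqn:small}
\|\del P_i\|\big(\{ z \in B_i : \dist(z, L_i) > 1/i \}\big) \leq 1/i.
\end{equation}
We can assume that the $L_i$ either converge to a plane $L$, or leave every compact set. In the second case put $L = \emptyset$.

The mass of $\del P_i$ near $L_i$ is not controlled, so we remove a thin tube. By \eqref{eqn:half}, $P_i$ has mass at most $c(n)\rho^n$ in every ball of radius $\rho$. Hence
\begin{equation}\label{eqn:tube}
\|P_i\|(B_{2/i}(L_i) \cap B_R) \leq c(n) R^{n-1}/i \quad \text{for } R \geq 1.
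\end{equation}
Summing over dyadic $R$, we find that $\int_{B_{2/i}(L_i)} (1+|z|)^{-n} \, d\|P_i\| \leq c(n)/i$. So there is a $t_i \in (1/i, 2/i)$ for which the slice $\Gamma_i$ of $P_i$ by $\{\dist(\cdot, L_i) = t_i\}$ is integral, and satisfies
\[
\int (1+|z|)^{-n} \, d\|\Gamma_i\| \leq c(n).
\]

Together with \eqref{eqn:small}, this shows that the pieces $P_i' = P_i \llcorner \{ \dist(\cdot, L_i) > t_i \}$ have locally bounded mass and boundary mass. By (B) they subconverge to a minimizer $P \in \cI_n(\R^{n+1})$, and by \eqref{eqn:small} we have $\spt \del P \subset L$. By \eqref{eqn:tube}, $P_i \to P$ as well. Therefore $\del P \llcorner B_1 = 0$, and (B), applied in $B_1$, gives $0 \in \sing P$.

If $\del P = 0$, this contradicts (E). Otherwise $\del P = m[L]$ with $m \neq 0$, by the constancy theorem. Lower-semi-continuity of mass shows that $P$ and its tangent cones at infinity satisfy \eqref{eqn:half}. A current with a piece $2[H]$ does not: if $W$ is the cylinder of height $\eps$ around a disk $\Delta \subset H$, then \eqref{eqn:half} would give $4\haus^n(\Delta) \leq 2\haus^n(\Delta) + O(\eps)$. So Lemma \ref{lem:bernstein} applies, with the origin moved to a point of $L$. It gives $\sing P = \emptyset$, a contradiction.
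\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Set $\delta = (2\Lambda)^{-n}$. Let $x$, $d$ be as in Lemma \ref{lem:charge}, and let $y \in B_{\Lambda d}(x)$. For $\rho = 2\Lambda d$ we have
\[
B_{\Lambda d}(x) \subset B_\rho(y), \qquad \delta\rho \leq d/\Lambda, \qquad \delta \rho^{n-1} \leq d^{n-1}/\Lambda.
\]
Since $\|\del T_j\| \leq \|\del T\|$, the lemma shows that $\del T$ is not $\delta$-flat in $B_\rho(y)$. Thus $r_\delta \leq 2\Lambda d$ on $B_{\Lambda d}(x)$, and
\begin{equation}\label{eqn:charge}
\|\del T_j\|\big( B_{\Lambda d}(x) \cap \{ r_\delta \leq 2\Lambda d \} \big) \geq d^{n-1}/\Lambda.
\end{equation}

For $j, k \in \Z$, let
\[
Z_{j,k} = \{ x \in \sing T_j \cap \inte K : 2^k \leq \dist(x, \del K) < 2^{k+1} \}.
\]
By (A), these sets cover $\sing T$. Choose a maximal $2^{k-1}$-separated subset of $Z_{j,k}$, and let $N_{j,k}$ be its cardinality. Applying (C) in the balls of radius $2^k$ about its points gives
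\[
\haus^{n-7}(Z_{j,k}) \leq c(n) 2^{k(n-7)} N_{j,k}.
\]
The balls in \eqref{eqn:charge} centered at these points have overlap at most $c(n)$, so
\[
2^{k(n-1)} N_{j,k} \leq c(n) \|\del T_j\|(\{ r_\delta \leq 2^{k+2}\Lambda \}).
\]
We sum first over $j$, using Lemma \ref{lem:split}, and then over $k$:
\begin{align*}
\haus^{n-7}(\sing T) &\leq c(n) \sum_{k \in \Z} 2^{-6k} \|\del T\|(\{ r_\delta \leq 2^{k+2}\Lambda \}) \\
&\leq c(n) \int r_\delta^{-6} \, d\|\del T\|.
\end{align*}
This is \eqref{eqn:convex}.

If $\del T$ is not $\delta$-flat in $B_\rho(y)$, then taking $L = L_y$ in the definition gives
\[
\int \frac{\dist(z, L_y)^q}{|z-y|^{q+n+5}} \, d\|\del T\|(z) \geq \delta^{q+1} \rho^{-6}.
\]
Letting $\rho \to r_\delta(y)$ through such radii, and integrating in $y$, we obtain \eqref{eqn:tp}.

Finally, suppose $S$ is $C^{1,\alpha}$, and let $\rho \leq r = r_{1,\alpha}(S,y)$. Then $S \cap B_\rho(y)$ lies within distance $c(n)(\rho/r)^\alpha \rho$ of $L_y$. So $r_\delta(y) \geq r/c(n,\alpha)$, and \eqref{eqn:local} follows.
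\end{proof}

\end{document}
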